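\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\def\H{{\mathbb H}}
\def\E{{\mathbb E}}
\def\cU{{\mathcal U}}
\def\tr{\operatorname{tr}}
\def\ov{\overline}
\def\eps{\varepsilon}

\begin{document}

\title{Fluctuations of Markov Evolutions:\\ Interaction Systems and Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The time averages of a Markov evolution of an interaction system converge exactly when the evolution is bounded. We give this theorem an optimal quantitative form. If the evolution has dimension $k$ and stays in the unit ball of an arbitrary norm, its averages undergo $O(k\eps^{-1}\log(2/\eps))$ fluctuations of size $\eps$, and this order is attained. A system of $d$ agents can thus fluctuate on the order of $d^2$ times. Quantum evolutions on the same space cannot: their averages have squared $2$-variation $O(d)$ in the trace norm, which is again optimal. Finally, the $d^2$ eigenvalues of a quantum channel are shown to occupy only $O(d\log d)$ dyadic time scales. This determines the maximal number of quantum fluctuations for all small $\eps$ up to a factor $\log d$.
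\end{abstract}

\section{Introduction}
In a \emph{Markov evolution}, the state of a system is moved by the repeated application of one linear operator. Faigle and Grabisch~\cite{FG} represent the states of an interaction system with $d$ agents by self-adjoint $(d\times d)$-matrices, so that quantum states become a special case. Their convergence theorem says that the time averages of a Markov evolution converge if and only if the evolution is bounded. It goes back to Faigle and Sch\"onhuth~\cite{FS} and was extended to Riesz and normal operators by Faigle and Gierz~\cite{FGi}. These results are qualitative. They do not say how often the averages may appear to settle and then move again.

No uniform rate of convergence exists, as the scalar evolutions $\lambda^t$ with $\lambda$ near $1$ show. One may, however, bound the number $N_\eps$ of fluctuations of size $\eps$. Jones, Ostrovskii and Rosenblatt~\cite{JOR} obtained $N_\eps=O(\eps^{-2})$ for contractions of a Hilbert space. Avigad and Rute~\cite{AR} treated uniformly convex spaces and operators that are nonexpansive or power bounded from above and below\footnote{see also Kohlenbach and Leu\c{s}tean~\cite{KL}}. Such bounds do not cover the present model. A bounded evolution need not come from an operator of either kind, and the trace norm of quantum theory is not uniformly convex.

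A second motivation is the metastability of open quantum systems. Its theory describes a regime in which fast and slow modes are well separated\footnote{see Macieszczak {\it et al.}~\cite{M}, Kitaev~\cite{K} and Li, Lin and Ragone~\cite{LLR}}. We ask how many time scales one system can have. Counting eigenvalues gives $d^2$. Complete positivity is known to restrict the size of the largest relaxation rate\footnote{see Muratore-Ginanneschi, Kimura and Chru\'sci\'nski~\cite{MKC}}, but we are not aware of an earlier nearly linear bound on the number of scales.

\medskip
Section~\ref{s.markov} introduces the notation and the discounted averages on which all proofs rest. In Section~\ref{s.general} we show that an evolution of dimension $k$ in the unit ball of any norm satisfies
$$
N_\eps=O\big(k\,\eps^{-1}\log(2/\eps)\big).
$$
The bound is optimal in $k$ and $\eps$ simultaneously. For $d$ agents, $k$ can be as large as $d^2$.

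Section~\ref{s.positive} shows that positivity reduces $d^2$ to $d$: every positive trace preserving evolution of a density matrix satisfies $N_\eps=O(d\eps^{-2})$. No spectral gap, reversibility or faithful stationary state is assumed. Interaction systems and quantum systems therefore obey the same ergodic theorem but different quantitative laws.

In Section~\ref{s.scales} we prove that a quantum channel has $O(d\log d)$ time scales and deduce $N_\eps=O(d\log d\cdot\eps^{-1}\log(2/\eps))$. These last two bounds are optimal up to the factor $\log d$, which we have not been able to remove. The appendix works out one example that supplies all lower bounds.

\section{Markov evolutions}\label{s.markov}
Let $\Phi$ be a linear operator on a real normed space $\cU$. (A complex space is viewed as a real one, which at most doubles dimensions.) The \emph{Markov evolution} of $a\in\cU$ is the sequence $a_t=\Phi^ta$ $(t\geq0)$, and its \emph{dimension} is that of the span of the $a_t$. Its averages are
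$$
\ov a_n=\ov\Phi_na\quad\mbox{with}\quad\ov\Phi_n=\frac1n\sum_{t=0}^{n-1}\Phi^t.
$$
The averages in \cite{FG} start at $t=1$, which amounts to replacing $a$ by $\Phi a$. For a set $X$ of $d$ agents, $\cU$ is the $d^2$-dimensional real space $\H_X$ of self-adjoint matrices. Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line.

\subsection{Fluctuations}
For a sequence $u=(u_n)$, let $N_\eps(u)$ be the supremum of all $N$ for which there are indices $m_1<n_1\leq m_2<\dots\leq m_N<n_N$ with $\|u_{n_i}-u_{m_i}\|\geq\eps$ for all $i$. The \emph{$r$-variation} of $u$ is the seminorm
$$
V_r(u)=\sup_{n_1<n_2<\cdots}\Big(\sum_i\|u_{n_{i+1}}-u_{n_i}\|^r\Big)^{1/r}.
$$
The definitions give
\begin{equation}\label{e.var}
\eps^rN_\eps(u)\leq V_r(u)^r\leq V_1(u)\,\big(2\sup_n\|u_n\|\big)^{r-1}.
\end{equation}
A sequence is Cauchy exactly when all $N_\eps$ are finite. So Theorem~4.1 of \cite{FG} says that a finite-dimensional evolution is bounded if and only if $N_\eps(\ov a)<\infty$ for all $\eps>0$.

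\subsection{Discounted averages}\label{s.discount}
Assume $\dim\cU<\infty$ and $\|\Phi\|\leq1$, and set $L=I-\Phi$. The \emph{discounted average} with horizon $x>0$ is the operator
$$
R_x=(I+xL)^{-1}=\sum_{t\geq0}\frac{x^t}{(1+x)^{t+1}}\Phi^t.
$$
It satisfies $\|R_x\|\leq1$ and $\|xLR_x\|=\|I-R_x\|\leq2$. Its rate of change is
$$
\Psi_x=-x\frac{d}{dx}R_x=R_x(I-R_x)=xLR_x^2.
$$
Since the powers of $\Phi$ are bounded, $\cU$ is the direct sum of the kernel and the range of $L$. Let $P$ be the corresponding projection onto the kernel. Then $\ov\Phi_nP=R_xP=P$. Moreover, $R_x\to I$ as $x\to0$, $R_x\to P$ as $x\to\infty$, and $\|\Psi_x\|=O(\min(x,1/x))$ for fixed $\Phi$.

\begin{lemma}\label{l.calculus}
For all $x,y>0$ and $n\geq1$,
\begin{gather}
\|\Psi_x\|\leq2,\qquad\|L\Psi_x\|\leq4/x,\qquad\|\Psi_x\Psi_y\|\leq4\min(x/y,y/x),\label{e.psi}\\
\|\ov\Phi_n\Psi_x\|\leq\frac{2x}n,\qquad\|(\ov\Phi_{n+1}-\ov\Phi_n)\Psi_x\|\leq\frac4{\max(x,n+1)},\label{e.avg}\\
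I-P=6\int_0^\infty\Psi_x^2\,\frac{dx}x=30\int_0^\infty\Psi_x^3\,\frac{dx}x.\label{e.rep}
\end{gather}
\end{lemma}

\begin{proof}
For (\ref{e.psi}), use $L\Psi_x=(xLR_x)^2/x$ and $\Psi_x\Psi_y=(x/y)R_x^2(yLR_y)^2$. The first part of (\ref{e.avg}) follows from $\ov\Phi_nL=(I-\Phi^n)/n$. Next,
$$
\ov\Phi_{n+1}-\ov\Phi_n=\frac{\Phi^n-\ov\Phi_n}{n+1}=-\frac{L}{n(n+1)}\sum_{t=0}^{n-1}\sum_{s=t}^{n-1}\Phi^s.
$$
The middle expression has norm at most $2/(n+1)$. The last one is $L$ times an operator of norm at most $1/2$. With (\ref{e.psi}), this yields the second part.

If $p$ is a polynomial with $p'(u)=(u(1-u))^{m-1}$, then $-x\frac d{dx}p(R_x)=\Psi_x^m$. Integration gives $p(I)-p(P)=(p(1)-p(0))(I-P)$, which is (\ref{e.rep}) for $m=2,3$.
\end{proof}

\begin{remark}
Equation (\ref{e.rep}) is a reproducing formula of Calder\'on type. Its combination with almost orthogonality estimates like (\ref{e.psi}) is standard in harmonic analysis.
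\end{remark}

\section{Bounded evolutions}\label{s.general}
\begin{theorem}\label{t.general}
Let $(a_t)$ be a Markov evolution of dimension at most $k$ with $\|a_t\|\leq1$ for all $t$. Then, for $0<\eps\leq1$ and $r>1$,
$$
N_\eps(\ov a)\leq C\,\frac k\eps\log\frac2\eps\qquad\mbox{and}\qquad V_r(\ov a)\leq C\,\frac r{r-1}\,k^{1/r}.
$$
For all $k\geq3$, $\eps\leq1/4$ and $r>1$, each bound is attained up to an absolute constant in every normed space of dimension at least $k$.
\end{theorem}

The proof passes through the quantity
$$
\ell(a)=\int_0^\infty\|\Psi_x^2a\|\,\frac{dx}x.
$$

\begin{lemma}\label{l.transfer}
In the setting of Section~\ref{s.discount}, let $\|a\|\leq1$. Then
$$
N_\eps(\ov a)\leq C\,\frac{\ell(a)}\eps\log\frac2\eps\qquad\mbox{and}\qquad V_r(\ov a)\leq C\,\frac r{r-1}\,\ell(a)^{1/r}.
$$
\end{lemma}

\begin{proof}
Let $S_{0,n}=[n,\infty)$ and $S_{m,n}=[2^{-m}n,2^{1-m}n)$ for $m\geq1$. By (\ref{e.rep}),
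$$
\ov a_n=Pa+\sum_{m\geq0}u_n^{(m)}\quad\mbox{with}\quad u_n^{(m)}=30\int_{S_{m,n}}\ov\Phi_n\Psi_x\,(\Psi_x^2a)\,\frac{dx}x.
$$
For $m\geq1$, (\ref{e.psi}) and (\ref{e.avg}) give $\|u_n^{(m)}\|\leq240\cdot2^{-m}$. Since $\|\ov a_n-Pa\|\leq2$, it follows that $\|u^{(0)}_n\|\leq242$.

Fix $x$ and $m$. The indices $n$ with $x\in S_{m,n}$ form an interval, namely $n\leq x$ if $m=0$ and $2^{m-1}x<n\leq2^mx$ otherwise. By (\ref{e.avg}), the operators $\ov\Phi_n\Psi_x$ have total variation at most $4$ on this interval. Setting them to zero outside adds two jumps of size at most $2$. Hence $V_1(u^{(m)})\leq240\,\ell(a)$.

By (\ref{e.var}), we now have $V_r(u^{(m)})\leq C\ell(a)^{1/r}2^{-m(1-1/r)}$. Summation over $m$ proves the second claim. For the first, take $M=\lceil\log_2(960/\eps)\rceil$. The terms with $m>M$ have total norm at most $\eps/4$. So every $\eps$-fluctuation of $\ov a$ is an $(\eps/2)$-fluctuation of $\sum_{m\leq M}u^{(m)}$, and $N_\eps(\ov a)\leq480(M+1)\ell(a)/\eps$.
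\end{proof}

\begin{lemma}\label{l.rank}
In the setting of Section~\ref{s.discount}, $\ell(a)\leq12\log2\cdot\dim\cU$ holds if $\|a\|\leq1$.
\end{lemma}

\begin{proof}
Let $k=\dim\cU$, fix $x\in[1,2)$ and set $x_j=2^jx$ for $j$ in a finite set of integers. Choose functionals $f_j$ of norm $1$ with $f_j(\Psi_{x_j}^2a)=\|\Psi_{x_j}^2a\|$, and consider the matrix
$$
W_{ij}=(f_i\circ\Psi_{x_i})(\Psi_{x_j}a).
$$
It factors through $\cU$ and so has at most $k$ nonzero eigenvalues. By (\ref{e.psi}), $|W_{ij}|\leq4\cdot2^{-|i-j|}$. The absolute row sums, and hence the moduli of the eigenvalues, are thus at most $12$. Therefore
$$
\sum_j\|\Psi_{x_j}^2a\|=\tr W\leq12k.
$$
Let the index set exhaust $\mathbb Z$ and integrate over $x\in[1,2)$ with respect to $dx/x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.general}]
On the span of the $a_t$, the norm $\|v\|'=\sup_t\|\Phi^tv\|$ is finite and dominates $\|v\|$. Relative to it, $\Phi$ is a contraction and $\|a\|'\leq1$. So the two lemmas yield the upper bounds. The lower bounds are proved in the appendix.
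\end{proof}

\begin{remark}
A finite-dimensional evolution is thus bounded if and only if its averages have finite $r$-variation for every $r>1$. The evolution $(-1)^t$ shows that $r=1$ cannot be included.
\end{remark}

\section{Positive evolutions}\label{s.positive}
From now on, $\cU=\H_X$ with $|X|=d$, and $\|\cdot\|$ is the trace norm. Inequalities between matrices refer to the semidefinite order. A \emph{density} is a matrix $\rho\geq0$ of trace $1$. An operator on $\H_X$ is \emph{positive} if it preserves semidefiniteness, and $S\preceq T$ means that $T-S$ is positive. A positive trace preserving operator is a contraction, so Section~\ref{s.discount} applies to it.

\begin{theorem}\label{t.positive}
Let $\Phi$ be positive and trace preserving. Then the averages $\ov\rho_n=\ov\Phi_n\rho$ of every density $\rho$ satisfy
$$
V_2(\ov\rho)^2\leq Cd\qquad\mbox{and hence}\qquad N_\eps(\ov\rho)\leq Cd/\eps^2.
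$$
For every $d\geq2$, there are a quantum channel and a density with $V_2(\ov\rho)^2\geq cd$ and $N_{1/4}(\ov\rho)\geq cd$.
\end{theorem}

\subsection{Relative entropy}
For $A\geq0$ and $Y>0$, let $D(A|Y)=\tr A(\log A-\log Y)$, with the usual extension to singular $Y$. We use the following facts\footnote{see Watrous~\cite{W}; (b) is due to M\"uller-Hermes and Reeb~\cite{MR} in this generality}.
\begin{enumerate}
\item[(a)] $D(A|Y)$ is convex in $A$. Since $\log$ is operator monotone, it is decreasing in $Y$, and $D(A+B|Y)\geq D(A|Y)+D(B|Y)$.
\item[(b)] $D(TA|TY)\leq D(A|Y)$ for every positive trace preserving $T$.
\item[(c)] $D(A|Y)\geq\tr A\cdot\log(\tr A/\tr Y)\geq\tr A-\tr Y$.
\item[(d)] $D(A|Y)\geq\frac12\|A-Y\|^2$ for densities (Pinsker's inequality).
\end{enumerate}
For $A,B\geq0$ with midpoint $M$, set $J(A,B)=D(A|M)+D(B|M)\geq0$. Then
\begin{equation}\label{e.J}
D(A|Y)+D(B|Y)=2D(M|Y)+J(A,B).
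\end{equation}
For densities, (d) gives $J(A,B)\geq\|A-B\|^2/4$.

The operators $R_x$ are positive and trace preserving. For $x<w$, the resolvent identity $(w-x)R_xR_w=wR_w-xR_x$ implies
\begin{equation}\label{e.order}
R_x\preceq\frac wxR_w\qquad\mbox{and}\qquad R_xR_w\preceq\frac w{w-x}R_w.
\end{equation}
Given $x<y$, let $m=(x+y)/2$ and
$$
T_{x,y}=(I+xL)R_m=\frac xmI+\Big(1-\frac xm\Big)R_m.
$$
This operator is positive and trace preserving, and it preserves definiteness. We have $T_{x,y}R_x=R_m\preceq2R_y$. For $w>m$, (\ref{e.order}) also gives
\begin{equation}\label{e.T}
T_{x,y}R_w\preceq\Big(1+\frac{m-x}{w-m}\Big)R_w.
\end{equation}
Because $(R_x+R_y)/2=(I+mL)R_xR_y$, the operator $T_{x,y}$ maps the midpoint of $R_xA$ and $R_yA$ exactly onto $R_yA$. So (b) and (\ref{e.J}) yield the basic inequality
\begin{equation}\label{e.step}
J(R_xA,R_yA)\leq D(R_xA|Y)+D(R_yA|Y)-2D(R_yA|T_{x,y}Y)
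\end{equation}
for all $A\geq0$ and $Y>0$.

\subsection{Moving reference states}
If $Y$ is stationary, (\ref{e.step}) telescopes. But a stationary state may give arbitrarily little weight to the states that the evolution visits. We therefore construct a reference matrix backwards in time and show that it needs total trace $O(d)$ only.

\begin{lemma}\label{l.abel}
Let $x_1,\ldots,x_n>0$ satisfy $x_{i+1}\geq2x_i$, and set $\sigma_i=R_{x_i}\rho$. Then
$$
\sum_{i<n}\|\sigma_{i+1}-\sigma_i\|^2\leq136\,d.
$$
\end{lemma}

\begin{proof}
By continuity, we may assume $\rho>0$, so that all $\sigma_i>0$. Put $Y_{n+1}=0$. For $i=n,\ldots,1$, let $z_i\geq0$ be minimal such that $Y_i=Y_{i+1}+z_i\sigma_i$ is definite and
$$
\tr(\sigma_iY_i^{-1/2})\leq1.
$$
For $0<s<z_i$, the derivative of $2\tr(Y_{i+1}+s\sigma_i)^{1/2}$ is $\tr\sigma_i(Y_{i+1}+s\sigma_i)^{-1/2}>1$. Hence $z=\sum z_i=\tr Y_1$ satisfies $z\leq2\tr Y_1^{1/2}\leq2\sqrt{dz}$, that is, $z\leq4d$. Since $Y\mapsto Y^{-1/2}$ reverses the order,
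\begin{equation}\label{e.dom}
\tr(\sigma_lY_i^{-1/2})\leq1\qquad(l\geq i).
\end{equation}

Let $T_i=T_{x_i,x_{i+1}}$ and $m_i=(x_i+x_{i+1})/2$. For $l>i$, we have $(m_i-x_i)/(x_l-m_i)\leq2^{i+1-l}$: the quotient is $1$ for $l=i+1$ and at most $x_{i+1}/x_l$ otherwise. So (\ref{e.T}) and $T_i\sigma_i\leq2\sigma_{i+1}$ give
$$
T_iY_i\leq Y_{i+1}+E_i\quad\mbox{with}\quad E_i=2z_i\sigma_{i+1}+\sum_{l>i}2^{i+1-l}z_l\sigma_l.
$$
The traces $e_i=\tr E_i$ sum to at most $4z$.

Write $Y=Y_{i+1}$. By (\ref{e.dom}), $Y^{-1/4}E_iY^{-1/4}$ has trace at most $e_i$, whence $E_i\leq e_iY^{1/2}$. Therefore
$$
\log(T_iY_i)\leq\log(Y+e_iY^{1/2})\leq\log Y+e_iY^{-1/2}.
$$
With $D_i=D(\sigma_i|Y_i)$, another use of (\ref{e.dom}) shows $D(\sigma_{i+1}|T_iY_i)\geq D_{i+1}-e_i$. Also $D(\sigma_{i+1}|Y_i)\leq D_{i+1}$ by (a). So (\ref{e.step}), with the reference matrix $Y_i$, yields
$$
J(\sigma_i,\sigma_{i+1})\leq D_i-D_{i+1}+2e_i.
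$$
Jensen's inequality gives $D_1\leq-\tr\sigma_1\log Y_1\leq2\log\tr(\sigma_1Y_1^{-1/2})\leq0$. Furthermore, $D_n=-\log z_n\geq-\log(4d)$. Hence
$$
\sum_{i<n}J(\sigma_i,\sigma_{i+1})\leq\log(4d)+32d\leq34d,
$$
and Pinsker's inequality completes the proof.
\end{proof}

\begin{remark}
The use of strict convexity in the mean ergodic theorem goes back to Birkhoff~\cite{B}. The potential $\tr Y^{1/2}$ and the determinant potential of Section~\ref{s.scales} are borrowed from online learning\footnote{see Duchi {\it et al.}~\cite{DHS} and Abbasi-Yadkori {\it et al.}~\cite{APS}}.
\end{remark}

Note that $\Psi_{2x}=2(I+xL)R_{2x}(R_x-R_{2x})$ and that $(I+xL)R_{2x}=(I+R_{2x})/2$ is a contraction. Applying Lemma~\ref{l.abel} to the horizons $2^jx$ and integrating over $x\in[1,2)$, we obtain
\begin{equation}\label{e.square}
\int_0^\infty\|\Psi_x\rho\|^2\,\frac{dx}x\leq Cd.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.positive}]
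For $n$ in the block $b=2^j\leq n<2^{j+1}$, write $\ov\rho_n=R_b\rho+v_n$. By Lemma~\ref{l.abel}, the piecewise constant sequence $n\mapsto R_b\rho$ has squared $2$-variation at most $136d$. By (\ref{e.rep}),
$$
v_n=6\int_0^\infty K_n(x)\,\Psi_x\rho\,\frac{dx}x\quad\mbox{with}\quad K_n(x)=(\ov\Phi_n-R_b)\Psi_x.
$$
Set $q_j(x)=\min(x/2^j,2^j/x)$. We claim $\|K_n(x)\|\leq8q_j(x)$. For $x\leq b$, this follows from (\ref{e.avg}) and $R_b\Psi_x=(x/b)(bLR_b)R_x^2$. For $x\geq b$, note that both $I-\ov\Phi_n$ and $I-R_b$ equal $L$ times an operator of norm at most $b$, and use $\|L\Psi_x\|\leq4/x$.

By (\ref{e.avg}), $K_n(x)$ has total variation at most $4$ on the block. So its $2$-variation there is at most $8q_j(x)^{1/2}$ by (\ref{e.var}). Let $\beta_j$ be the larger of $\sup\|v_n\|$ and the $2$-variation of $v$, both taken over block $j$. The inequalities of Minkowski and Cauchy--Schwarz give
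$$
\beta_j^2\leq\Big(48\int_0^\infty q_j(x)^{1/2}\|\Psi_x\rho\|\frac{dx}x\Big)^2\leq C\int_0^\infty q_j(x)^{1/2}\|\Psi_x\rho\|^2\frac{dx}x.
$$
Since $\sum_jq_j(x)^{1/2}\leq C$, (\ref{e.square}) implies $\sum_j\beta_j^2\leq Cd$. An increasing index sequence enters and leaves each block at most once. Hence $V_2(v)^2\leq5\sum_j\beta_j^2\leq Cd$. The lower bounds are proved in the appendix.
\end{proof}

Theorems~\ref{t.general} and~\ref{t.positive} separate the two kinds of systems.

\begin{corollary}
Let $d\geq2$. The largest possible value of $N_{1/4}$ is of order $d^2$ for Markov evolutions in the trace norm unit ball of $\H_X$, and of order $d$ for evolutions of densities under quantum channels. \qed
\end{corollary}

\section{Time scales of quantum channels}\label{s.scales}
A \emph{quantum channel} is a completely positive trace preserving operator $\Phi$. We extend it linearly to all complex matrices. An integer $j$ is a \emph{time scale} of $\Phi$ if some eigenvalue $\lambda$ satisfies
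$$
1\leq2^j|1-\lambda|<2.
$$
Since $|\lambda|\leq1$, only $j\geq-1$ can occur.

\subsection{Counting scales}
\begin{theorem}\label{t.scales}
A quantum channel on $(d\times d)$-matrices has at most $Cd\log(2d)$ time scales. Some channels have at least $\lfloor d/2\rfloor$.
\end{theorem}

A single initial state may miss a time scale. We therefore evolve a Gaussian ensemble of pure states\footnote{ensembles of this kind are used in Jozsa, Robb and Wootters~\cite{JRW}} and show that each scale costs it a fixed amount of information. The cost is measured with the following inequality.

\begin{lemma}\label{l.test}
For $A,B\geq0$ and any complex matrix $G$,
$$
|\tr G(A-B)|^2\leq J(A,B)\cdot\tr\big[(GG^*+G^*G)(A+B)\big].
$$
\end{lemma}

\begin{proof}
Let $G$ first be self-adjoint, and let $\alpha_u,\beta_u$ be the diagonal entries of $A,B$ in an eigenbasis of $G$. By (b) and Pinsker's inequality for two points,
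$$
J(A,B)\geq\sum_u\frac{(\alpha_u-\beta_u)^2}{2(\alpha_u+\beta_u)},
$$
where terms with zero denominator are omitted. Cauchy--Schwarz now gives the claim. For $G=G_1+{\rm i}G_2$ with self-adjoint $G_1,G_2$, add the two inequalities and use $GG^*+G^*G=2(G_1^2+G_2^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.scales}]
Let $p\geq0$ be an upper bound on the time scales, and set $S_j=R_{2^{j+2}}$ and $\theta=1/144$.

\smallskip\noindent{\bf Reference matrices.}
Start with $Y=Y_{p+1}=Z_{p+1}=S_{p+1}(I)>0$. For $j=p,\ldots,-1$, do the following: as long as some density $\sigma$ satisfies
$$
\tr\big[S_j(\sigma)(Y+\theta I)^{-1}\big]>1,
$$
add $S_j(\sigma)$ to $Y$. Call the result $Y_j=Y_{j+1}+Z_j$. The trace $z_j=\tr Z_j$ is an integer.

Each addition at least doubles $\det(Y+\theta I)$, because $\det(I+A)\geq1+\tr A$ for $A\geq0$. After $N$ additions in total, the inequality of the arithmetic and geometric means gives $2^N\theta^d\leq(\theta+1+N/d)^d$. So $N\leq Cd$, the procedure stops, and $z=\tr Y_{-1}\leq Cd$.

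Fix $j\leq p$ and write $x=2^j$, $y=2x$. Define the dual $R_x^\dagger$ by $\tr(R_x^\dagger(G)A)=\tr(G\,R_xA)$. The stopping rule and (\ref{e.order}) imply
\begin{equation}\label{e.ref}
R_x^\dagger\big((Y_j+\theta I)^{-1}\big)\leq4I,\qquad R_xY_l\leq2Y_l,\qquad R_yY_l\leq2Y_l\quad(l\geq j).
\end{equation}
By (\ref{e.T}), $T_{x,y}Y_j\leq Y_j+E_j$ with $E_j=\sum_{l\geq j}2^{j-l}Z_l$. The traces $e_j=\tr E_j$ sum to at most $2z$.

\smallskip\noindent{\bf Total information loss.}
Let $g_l$ be independent circular complex Gaussian vectors with $\E g_lg_l^*=Z_l$. Put $h_j=\sum_{l\geq j}g_l$ and $\omega_j=h_jh_j^*$, so that $\E\omega_j=Y_j$. Define
$$
\chi_j=\E D(R_{2^j}\omega_j|Y_j)\qquad\mbox{and}\qquad J_j=\E J(R_x\omega_j,R_y\omega_j).
$$
For $Y>0$, $E\geq0$ and $0\leq A\leq2Y$, operator monotonicity and (c) give
\begin{equation}\label{e.log}
\tr A\big(\log(Y+E)-\log Y\big)\leq-2D(Y|Y+E)\leq2\tr E.
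\end{equation}
Take expectations in (\ref{e.step}) with $A=\omega_j$ and $Y=Y_j$. Since $\E R_y\omega_j\leq2Y_j$, (\ref{e.log}) yields
$$
J_j\leq\chi_j-\E D(R_y\omega_j|Y_j)+4e_j.
$$
The conditional expectation of $\omega_j$ given $h_{j+1}$ is $\omega_{j+1}+Z_j$. So (a) implies
$$
\E D(R_y\omega_j|Y_j)\geq\E D(R_y\omega_{j+1}|Y_j)+D(R_yZ_j|Y_j).
$$
By (\ref{e.ref}) and (\ref{e.log}), the first term on the right is at least $\chi_{j+1}-2z_j$. By (c) and the integrality of $z_j$, the second is at least $-z_j\log z$. Thus
$$
J_j\leq\chi_j-\chi_{j+1}+4e_j+z_j(2+\log z).
$$

By (a) and (c), $\chi_{p+1}\geq0$. To bound $\chi_{-1}$, let $u=\tr\omega_{-1}$ and $Y=Y_{-1}$. Then $\E u=z$ and $\E u^2\leq2z^2$, so $\E(u\log u)\leq z\log(2z)$ by Jensen's inequality. Moreover, $R_{1/2}Y\leq2Y$ gives $-\tr(R_{1/2}(Y)\log Y)\leq2d/e\leq d$. Since $\tr A\log A\leq\tr A\cdot\log\tr A$, we find $\chi_{-1}\leq z\log(2z)+d$. Summation now yields
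\begin{equation}\label{e.budget}
\sum_{j=-1}^pJ_j\leq Cd\log(2d).
\end{equation}

\smallskip\noindent{\bf The cost of one scale.}
Let $j$ be a time scale with eigenvalue $\lambda$. Put $\zeta=x(1-\lambda)$, so that $1\leq|\zeta|<2$, and choose $G\neq0$ with $\Phi^\dagger G=\lambda G$. Write $Y=Y_j$, $W=Y+\theta I$ and $s=\tr(YGYG^*)>0$.

Apply the completely positive map $R_x^\dagger$ to the blocks of
$$
\begin{pmatrix}GWG^*&G\\G^*&W^{-1}\end{pmatrix}\geq0.
$$
In view of $R_x^\dagger G=G/(1+\zeta)$ and $R_x^\dagger(W^{-1})\leq4I$, the Schur complement gives $GG^*/9\leq4R_x^\dagger(GWG^*)$. Taking the trace against $Y$ and using $R_xY\leq2Y$, we get
$$
\tfrac19\tr(YGG^*)\leq8s+8\theta\tr(YGG^*),\quad\mbox{that is,}\quad\tr(YGG^*)\leq144s.
$$
The same argument applies to the eigenmatrix $G^*$ and gives $\tr(YG^*G)\leq144s$.

Next, $\tr G(R_x\omega_j-R_y\omega_j)=\mu\,h_j^*Gh_j$, where $\mu=\zeta/((1+\zeta)(1+2\zeta))$ has modulus at least $1/15$. Lemma~\ref{l.test}, Cauchy--Schwarz and (\ref{e.ref}) imply
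$$
|\mu|^2\big(\E|h_j^*Gh_j|\big)^2\leq4J_j\tr Y(GG^*+G^*G)\leq1152\,sJ_j.
$$
Every polynomial $Q$ of degree at most $2$ in Gaussian variables satisfies\footnote{a consequence of hypercontractivity, see Janson~\cite{J}} $(\E|Q|)^2\geq c\,\E|Q|^2$. Here $\E|h_j^*Gh_j|^2=|\tr YG|^2+s\geq s$. Hence $J_j\geq c$, and (\ref{e.budget}) proves the upper bound. The lower bound is in the appendix.
\end{proof}

\subsection{Small fluctuations}
\begin{theorem}\label{t.channel}
Let $\Phi$ be a quantum channel and $\rho$ a density. Then, for $0<\eps\leq1$ and $r>1$,
$$
N_\eps(\ov\rho)\leq C\,\frac{d\log(2d)}\eps\log\frac2\eps\qquad\mbox{and}\qquad V_r(\ov\rho)\leq C\,\frac r{r-1}\big(d\log(2d)\big)^{1/r}.
$$
For $d\geq2$ and $\eps\leq1/4$, both bounds are optimal except possibly for the factor $\log(2d)$.
\end{theorem}

We need to know that $\Psi_x$ is small far from the time scales. The method of the next lemma is that of Nikolski~\cite{N} and of Szehr, Reeb and Wolf~\cite{SRW}. It uses the fact that a rational function $f=\sum_tf_tw^t$ of degree $n$ without poles in the closed unit disc satisfies
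\begin{equation}\label{e.wiener}
\sum_t|f_t|\leq(1+\pi n)\max_{|w|=1}|f(w)|.
\end{equation}
This combines Hardy's inequality $\sum_{t\geq1}|f_t|\leq\frac12\int_{|w|=1}|f'||dw|$ (see \cite{Du}) with the bound $\int_{|w|=1}|f'||dw|\leq2\pi n\max|f|$ of Spijker~\cite{Sp}.

\begin{lemma}\label{l.gap}
Let $\Phi\neq I$ be a contraction of a $k$-dimensional normed space, and let $\zeta_1,\zeta_2,\ldots$ be the nonzero eigenvalues of $xL$, listed with multiplicity. Then
$$
\|\Psi_x\|\leq Ck^3\delta\quad\mbox{with}\quad\delta=\max_i\min(|\zeta_i|,1/|\zeta_i|).
$$
\end{lemma}

\begin{proof}
Let $\psi(\zeta)=\zeta/(1+\zeta)^2$, so that $\Psi_x=\psi(xL)$. Let $B=\prod_iB_i$, where
$$
B_i(\zeta)=\frac{\zeta-\zeta_i}{\zeta+k|\zeta_i|}\;\mbox{ if }|\zeta_i|\leq1,\qquad B_i(\zeta)=\frac{1/\zeta-1/\zeta_i}{1/\zeta+k/|\zeta_i|}\;\mbox{ otherwise.}
$$
For ${\rm Re}\,\zeta\geq0$ and $b>0$, one has $|\zeta+b|\geq\max(|\zeta|,b)$, and likewise for $1/\zeta$. On this half-plane, therefore,
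$$
|\psi|\leq\min(|\zeta|,1/|\zeta|),\qquad|B_i|\leq1+1/k,\qquad|\psi(1-B_i)|\leq2k\delta.
$$
Telescoping the product gives $|\psi(1-B)|\leq2ek^2\delta$.

The operator $xL$ has no nontrivial Jordan block at $0$, so $(\psi B)(xL)=0$. Hence $\Psi_x=f(\Phi)$ for $f(w)=(\psi(1-B))(x(1-w))$. This function has degree at most $k+2$ and no poles in the closed unit disc. Its coefficients are real since the nonreal $\zeta_i$ come in conjugate pairs. Now $\|f(\Phi)\|\leq\sum_t|f_t|$, and (\ref{e.wiener}) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.channel}]
We may assume $\Phi\neq I$. Lemma~\ref{l.gap} with $k=d^2$ and the bound $\|\Psi_x\|\leq2$ give
$$
\|\Psi_x\|^2\leq\sum_j\min\big(4,\,Cd^{12}q_j(x)^2\big),
$$
where $j$ runs through the time scales. Each term has integral at most $C\log(2d)$ with respect to $dx/x$. By Theorem~\ref{t.scales} and (\ref{e.square}),
$$
\ell(\rho)^2\leq\int_0^\infty\|\Psi_x\|^2\frac{dx}x\cdot\int_0^\infty\|\Psi_x\rho\|^2\frac{dx}x\leq Cd^2\log^2(2d).
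$$
Lemma~\ref{l.transfer} yields the upper bounds, and the appendix the lower bounds.
\end{proof}

\section*{Appendix: An example with a chain of quantum bits}
Let $d\geq2$ and $p=\lfloor d/2\rfloor$. For $j=1,\ldots,p$, let $\Pi_j$ be the projection onto the $j$th pair of coordinates and $\sigma_j$ the pure density of the first unit vector of that pair. Put $\Pi_0=I-\sum_{j\geq1}\Pi_j$. For small $\eta>0$, set
$$
\nu_j=\eta^{2j},\qquad\gamma_j=\eta^{2j+1}\;\;(j<p),\qquad\gamma_p=0.
$$
Let $U_j$ rotate the $j$th plane by the angle $\nu_j/2$ and vanish on its complement. Then
$$
\Phi(A)=\sum_{j=1}^p(1-\gamma_j)U_jAU_j^*+\sum_{j=1}^{p-1}\gamma_j\tr(\Pi_jA)\,\sigma_{j+1}+\Pi_0A\Pi_0
$$
is a quantum channel. Started in $\rho=\sigma_1$, the system rotates in one plane and moves on to the next with probability $\gamma_j$ per step. We observe
$$
f_t=\tr(F\Phi^t\rho)\in[-1,1],
$$
where $F$ equals $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on each plane and is zero elsewhere.

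\paragraph{The averages.}
If plane $j$ was entered at time $t_j$ and has not been left, the value of $F$ at time $t$ is $\sin(\nu_j(t-t_j))$. Fix $\tau>0$ and let $t=\lfloor\tau/\nu_j\rfloor$. We have $\E(\nu_jt_j)=\nu_j\sum_{i<j}1/\gamma_i=O(\eta)$. The probability of having left plane $j$ by time $t$ is at most $\gamma_jt\leq\eta\tau$. So $f_t\to\sin\tau$ as $\eta\to0$, and bounded convergence gives
$$
\ov f_{\lfloor\tau/\nu_j\rfloor}\;\longrightarrow\;\Gamma(\tau)=\frac{1-\cos\tau}\tau\qquad(j=1,\ldots,p).
$$
Hence, given finitely many values of $\Gamma$, the sequence $\ov f$ runs through $p$ consecutive copies of them with arbitrary precision once $\eta$ is small enough.

On $[(2m-1)\pi,2m\pi]$, the function $\Gamma$ passes continuously from $2/((2m-1)\pi)$ to $0$. It thus has $\lfloor1/((2m-1)\pi\eps)\rfloor$ fluctuations of size $2\eps$ there. For $\eps\leq1/4$, these numbers sum to at least $c\eps^{-1}\log(2/\eps)$. Also $\sum_m(2m-1)^{-r}\geq c\,r/(r-1)$, and $(r/(r-1))^{1-1/r}\leq e^{1/e}$. For given $\eps\leq1/4$ and $r>1$ and sufficiently small $\eta$, we conclude
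\begin{equation}\label{e.lower}
N_{3\eps/2}(\ov f)\geq c\,\frac p\eps\log\frac2\eps\qquad\mbox{and}\qquad V_r(\ov f)\geq c\,\frac r{r-1}\,p^{1/r}.
\end{equation}

\paragraph{Quantum evolutions.}
Since $|\tr FA|\leq\|A\|$, the bounds (\ref{e.lower}) also hold for $\ov\rho$. This proves the lower bounds in Theorems~\ref{t.positive} and~\ref{t.channel}.

The real symmetric matrices that are block diagonal on the $p$ planes form an invariant space of dimension $3p$, on which $\Phi$ is block triangular. Its eigenvalues include $\lambda_j=(1-\gamma_j)e^{{\rm i}\nu_j}$, and $|1-\lambda_j|/\nu_j\to1$ as $\eta\to0$. So $\Phi$ has at least $p$ time scales for small $\eta$, as claimed in Theorem~\ref{t.scales}.

\paragraph{General evolutions.}
Let $k\geq3$ and use the example with $p=\lfloor k/3\rfloor$ planes. By the Cayley--Hamilton theorem, $(f_t)$ satisfies a linear recurrence of order $3p$. In any normed space of dimension at least $k$, choose independent unit vectors $v_0,\ldots,v_{3p-1}$ and set, for $\kappa>0$,
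$$
a_t=\frac1{1+3p\kappa}\Big(f_tv_0+\kappa\sum_{i=1}^{3p-1}f_{t+i}v_i\Big).
$$
The recurrence makes $(a_t)$ a Markov evolution of dimension at most $k$, and $\|a_t\|\leq1$. As $\kappa\to0$, its averages converge uniformly to $\ov f_nv_0$. So (\ref{e.lower}) yields the lower bounds in Theorem~\ref{t.general}.

\end{document}
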